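\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\LSI}{LSI}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\np}{\nabla_{\parallel}}

\begin{document}

\title[Convexity and LSI by conditioning on lines]{The ingredients of the quantitative hydrodynamic limit by conditioning on lines}
\author{Claude}
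\date{Autonomous unpublished manuscript}

\begin{abstract}
Dizdar, Menz, Otto and Wu base their quantitative hydrodynamic limit on three theorems about a spin system that is coarse-grained by projecting onto splines. The coarse-grained Hamiltonian is strictly convex, the conditional measures satisfy a uniform logarithmic Sobolev inequality, and the gradient of the coarse-grained Hamiltonian approximates that of the macroscopic free energy. We give a short proof of all three. It needs no local central limit theorem, no local Cram\'er theorem and no intermediate space of piecewise polynomials. Instead we observe that each fiber of the projection contains lines that are almost parallel to any given coordinate axis. Following a method of Helffer, we insert the Poincar\'e inequality on these lines into Bochner's formula. This gives convexity and a spectral gap at once, and the other two theorems follow from the gap.
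\end{abstract}

\maketitle
\tableofcontents

\section*{Notations and conventions}

\begin{itemize}
\item The symbol $\lesssim$ stands for an inequality up to a constant that depends only on the potential $\psi$ and the spline degree $L$.
\item On $\R^N$ we write $x\cdot v$ and $|x|$ for the Euclidean structure and $e_1,\dots,e_N$ for the standard basis.
\item On the torus $\T=\R/\mathbb Z$ we write $\langle\cdot,\cdot\rangle$ and $|\cdot|_{L^2}$ for the $L^2$ structure. We set $|\zeta|_{H^1}=|\zeta'|_{L^2}$, which is infinite if $\zeta\notin H^1(\T)$.
\item A vector $x\in X_N:=\R^N$ is also regarded as the step function with value $x_i$ on the cell $[\frac{i-1}N,\frac iN)$. Thus $x\cdot v=N\langle x,v\rangle$.
\item On an affine subspace, $dx$ is the Lebesgue measure and $\np$ is the tangential gradient. The letter $Z$ is a normalizing constant.
\item $\osc f=\sup f-\inf f$ and $\Ent_\nu f=\int f\ln f\,d\nu-\int f\,d\nu\,\ln\int f\,d\nu$.
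\item A probability measure $\nu$ on an affine subspace satisfies the Poincar\'e inequality $\PI(\varrho)$, respectively the logarithmic Sobolev inequality $\LSI(\varrho)$, if
\[
\var_\nu f\le\frac1\varrho\int|\np f|^2d\nu,\qquad\text{resp.}\qquad
\Ent_\nu f\le\frac1{2\varrho}\int\frac{|\np f|^2}{f}\,d\nu,
\]
for all locally Lipschitz $f\in L^2(\nu)$, resp.\ $0\le f\in L^1(\nu)$. By the usual approximation it suffices to consider smooth bounded $f$ with bounded gradient, and with $\inf f>0$ in the case of the LSI.
\end{itemize}

\section{Introduction and main results}

Averaging many random variables erases most features of their distribution. For spin systems one form of this principle is convexification: the free energy of a large block is a convex function of its mean spin, even if the single-site potential has several wells. The two-scale approach of Grunewald, Otto, Villani and Westdickenberg~\cite{GOVW} uses this effect to derive the hydrodynamic limit of the Kawasaki dynamics, a result that goes back to~\cite{Fri,GPV}.

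Dizdar, Menz, Otto and Wu~\cite{DMOWa,DMOW24} obtained a rate of convergence in this limit by replacing block averages with a projection onto splines. Their argument rests on three static results, which are the main theorems of~\cite{DMOWb}:
\begin{itemize}
\item the coarse-grained Hamiltonian is uniformly convex (Theorem~\ref{t_convex});
\item the Gibbs measure conditioned on its projection satisfies a uniform LSI (Theorem~\ref{t_lsi});
\item the gradients of the coarse-grained Hamiltonian and of the macroscopic free energy are close (Theorem~\ref{t_gradient}).
\end{itemize}

In~\cite{DMOWb} all three come from a local Cram\'er theorem in $C^2$, which is also the route to convexity in~\cite{GOVW,MO,KM}. Its proof requires a multivariate local central limit theorem with uniform control of two derivatives. Since splines couple neighboring blocks, the results are first proved for discontinuous piecewise polynomials, and each is then transferred to splines by a separate argument.

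In this article we work with splines directly and use no limit theorem. One can move a single spin while keeping the projection fixed, at the price of a small displacement of the other spins. Along such a line the Hamiltonian is, up to a small error in its second derivative, the single-site potential plus a linear function. It therefore has a spectral gap, and we deduce the three theorems from this one-dimensional fact. The only functional inequalities that we quote are the classical ones in Lemma~\ref{l_classical}.

Section~\ref{s_motivation} describes the model. Section~\ref{s_results} contains the statements and explains which ideas are taken from earlier work.

\subsection{Motivating result: A rate in the hydrodynamic limit}\label{s_motivation}

The Hamiltonian on $X_N$ is
\[
H(x)=\sum_{i=1}^N\psi(x_i),\qquad \psi(z)=\frac12z^2+az+\delta\psi(z),
\]
where $a\in\R$ and where $\delta\psi\in C^2(\R)$ and $\delta\psi''$ are bounded. For the whole article we fix the constants
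\[
b:=\osc\delta\psi,\qquad \kappa:=1+\sup|\delta\psi''|,\qquad c:=\tfrac12e^{-b}.
\]
The Gibbs measure is $\mu(dx)=Z^{-1}e^{-H(x)}dx$. We set
\[
\psi^*(\sigma)=\ln\int_\R e^{\sigma z-\psi(z)}dz,\qquad
\varphi(z)=\sup_{\sigma\in\R}\big(\sigma z-\psi^*(\sigma)\big).
\]
The macroscopic free energy is $\mathcal H(\zeta)=\int_\T\varphi(\zeta(\theta))\,d\theta$. Its $L^2$ gradient is $\nabla\mathcal H(\zeta)=\varphi'(\zeta)$.

The Kawasaki dynamics is the diffusion
\[
dx(t)=-A\nabla H(x(t))\,dt+\sqrt{2A}\,dB(t),
\]
where $-A$ is the periodic discrete Laplacian with mesh size $1/N$. It is shown in~\cite{DMOWa} that, for initial entropy of order $N$, this process follows the solution of $\partial_t\zeta=\partial_\theta^2\varphi'(\zeta)$. On bounded time intervals the expected squared $H^{-1}$ distance is controlled by its initial value plus a term of order $N^{-2/3}$. As in~\cite{DMOWb}, this result serves only as motivation, and the dynamics plays no further role.

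\subsection{Main results of this article}\label{s_results}

Fix an integer $L\ge0$ and let $N=KM$ with $K,M\in\mathbb N$.

\begin{definition}[Coarse-graining operator]
The spline space $Y_M\subset L^2(\T)$ consists of the functions that are polynomials of degree at most $L$ on each mesh interval $(\frac{j-1}M,\frac jM)$ and, if $L\ge1$, belong to $C^{L-1}(\T)$. The operator $P$ is the orthogonal projection of $L^2(\T)$ onto $Y_M$.
\end{definition}

As in~\cite{DMOWb}, the block size $K$ is assumed to be large. In particular $P$ maps $X_N$ onto $Y_M$ (see Lemma~\ref{l_geometry}).

\begin{definition}[Coarse-grained Hamiltonian and conditional measure]
For $y\in Y_M$ let $\Sigma_y=\{x\in X_N:Px=y\}$. We define
\[
\bar H(y)=-\frac1N\ln\int_{\Sigma_y}e^{-H(x)}dx,
\]
and we write $\mu_y=\mu(dx\,|\,Px=y)$ for the probability measure $Z^{-1}e^{-H}dx$ on $\Sigma_y$. The gradient and the Hessian of $\bar H$ refer to the $L^2$ structure of $Y_M$.
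\end{definition}

\begin{theorem}[Strict convexity of $\bar H$]\label{t_convex}
There is $K^*$, depending only on $\psi$ and $L$, such that for all $K\ge K^*$, all $M$ and all $y\in Y_M$,
\[
c\,\Id_{Y_M}\le\Hess\bar H(y)\le4\kappa\,\Id_{Y_M}.
\]
\end{theorem}

This is~\cite[Theorem~1.6]{DMOWb} with explicit constants. We prove it in Section~\ref{s_convex}. The idea of bounding Bochner's formula from below by one-dimensional spectral gaps is due to Helffer~\cite{Hel} (see also~\cite{Led}), who conditions on coordinate lines in systems without constraints. The closest work known to us is that of Barthe and Cordero-Erausquin~\cite{BC}. They condition on subspaces attached to symmetries of the measure and apply this to spin systems with fixed mean spin. Treating the Hessian of a marginal by Bochner's formula is also a known device, see~\cite{BBN,Cor}. What we add is the choice of lines. We keep the ambient coordinates, in which $\Hess H$ is diagonal, and pair the $i$-th coordinate with the projection of $e_i$ onto the fiber. This needs no symmetry and leaves no off-diagonal terms to estimate.

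\begin{theorem}[Uniform LSI for the conditional measures]\label{t_lsi}
For all $K\ge K^*$, all $M$ and all $y\in Y_M$, the measure $\mu(dx\,|\,Px=y)$ satisfies $\LSI(\varrho)$ with $\varrho=2^{-\lceil2\kappa/c\rceil}$.
\end{theorem}

This is~\cite[Theorem~1.8]{DMOWb}, which is likewise established there for $K\ge K^*$. The case $L=0$ goes back to~\cite{LPY,Cha,GOVW}. In Section~\ref{s_lsi} we pass from the spectral gap to the LSI by iterating the Gaussian decomposition of Bauerschmidt and Bodineau~\cite{BB}. This step is a discrete-time form of the entropic stability argument of Chen and Eldan~\cite{CE}, see also~\cite{BBD}. We include its short proof.

\begin{theorem}[Convergence of the gradient of $\bar H$]\label{t_gradient}
There is $K_0$, depending only on $\psi$ and $L$, such that for all $K\ge K_0$, all $M$ and all $\zeta\in L^2(\T)$,
\[
|\nabla\bar H(P\zeta)-\nabla\mathcal H(\zeta)|_{L^2}\lesssim\frac{1+|\zeta|_{L^2}}K+\frac{|\zeta|_{H^1}}M .
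\]
\end{theorem}

This implies~\cite[Theorem~1.9]{DMOWb}, where the right hand side is
\[
\Big(\frac1K+\frac1M\Big)\big(|\zeta|_{L^2}+|\zeta|_{H^1}\big)+\frac1K .
\]
The proof is given in Section~\ref{s_gradient}. It uses the same lines to compare the means of $x_i$ and $\psi'(x_i)$, and it ends with C\'ea's argument for Galerkin approximations.

\begin{remark}
The Laplace method in the proof of~\cite[Lemma~4.4]{DMOWb} bounds the \emph{square} of one error term by a multiple of $K^{-1}$. As written, it therefore gives the rate $K^{-1/2}$. Our argument has no such step and gives the stated rate $K^{-1}$.
\end{remark}

\section{Proof of Theorem~\ref{t_convex}}\label{s_convex}

Let $V=\{x\in X_N:Px=0\}$ be the tangent space of the fibers $\Sigma_y$. Let $V^\perp$ be its orthogonal complement in $X_N$ and let $\Pi$ be the orthogonal projection onto $V^\perp$. The small parameter of the proof is
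\[
\varepsilon:=\max_{1\le i\le N}|\Pi e_i|^2 .
\]
Splines enter Sections~\ref{s_convex} and~\ref{s_lsi} only through the next lemma. Its elementary proof is given in Section~\ref{s_splines}.

\begin{lemma}\label{l_geometry}
If $K$ exceeds a constant depending on $L$, then $\varepsilon\lesssim1/K$, the map $P:V^\perp\to Y_M$ is bijective, and
\begin{equation}\label{e_norms}
|Pv|_{L^2}\le|v|_{L^2}\le2|Pv|_{L^2}\qquad\text{for }v\in V^\perp .
\end{equation}
\end{lemma}

We choose $K^*$ so that for $K\ge K^*$ the lemma applies and
\begin{equation}\label{e_small}
3\kappa\varepsilon\le c .
\end{equation}
In particular $\varepsilon\le1/6$. From now on $K\ge K^*$. With Section~\ref{s_lsi} in mind we consider a family of measures containing $\mu_y$, which costs no extra work.

\begin{definition}
Fix $y\in Y_M$. For $t\ge0$ and $h\in V$ let $\nu_{t,h}$ be the probability measure $Z^{-1}e^{-G}dx$ on $\Sigma_y$, where
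\[
G(x)=H(x)+\frac t2|x|^2-h\cdot x,\qquad x\in\R^N .
\]
\end{definition}

\begin{proposition}\label{p_main}
Every $\nu=\nu_{t,h}$ satisfies $\PI(c)$. Moreover, for all $v\in V^\perp$,
\begin{equation}\label{e_main}
\int v\cdot\Hess G\,v\,d\nu-\var_\nu(v\cdot\nabla G)\ge c|v|^2 .
\end{equation}
\end{proposition}

We prove the proposition in Section~\ref{s_main}. The theorem follows from the case $\nu_{0,0}=\mu_y$.

\begin{proof}[Proof of Theorem~\ref{t_convex}]
For every $x\in X_N$ we have
\[
N\bar H(Px)=-\ln\int_Ve^{-H(x+z)}dz .
\]
Since $\Hess H$ is bounded and $e^{-H}$ has Gaussian decay, we may differentiate twice under the integral. For $y=Px$ and $v\in X_N$ this gives
\begin{align}
N\langle\nabla\bar H(y),Pv\rangle&=\int v\cdot\nabla H\,d\mu_y,\label{e_first}\\
N\langle Pv,\Hess\bar H(y)Pv\rangle&=\int v\cdot\Hess H\,v\,d\mu_y-\var_{\mu_y}(v\cdot\nabla H).\label{e_second}
\end{align}
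Let $v\in V^\perp$. By~\eqref{e_main} and $\psi''\le\kappa$, the right hand side of~\eqref{e_second} lies between $c|v|^2$ and $\kappa|v|^2$. As $|v|^2=N|v|_{L^2}^2$, the claim follows from Lemma~\ref{l_geometry}.
\end{proof}

\subsection{Proof of Proposition~\ref{p_main}: Convexity and spectral gap}\label{s_main}

Fix $\nu=\nu_{t,h}$ and let $\cL f=\Delta_\parallel f-\np G\cdot\np f$, where $\Delta_\parallel$ is the Laplacian of $\Sigma_y$. For $f\in C_c^\infty(\Sigma_y)$ and locally Lipschitz $F$,
\begin{equation}\label{e_ibp}
\int F\,\cL f\,d\nu=-\int\np F\cdot\np f\,d\nu .
\end{equation}
We need two lemmas, both proved in Section~\ref{s_aux}. The first is standard (cf.~\cite[Lemma~3]{CFM} and~\cite[Section~2]{BC}).

\begin{lemma}\label{l_bochner}
For $f\in C_c^\infty(\Sigma_y)$ one has Bochner's formula
\begin{equation}\label{e_bochner}
\int(\cL f)^2d\nu=\int\Big(\sum_{i=1}^N|\np(e_i\cdot\np f)|^2+\np f\cdot\Hess G\,\np f\Big)d\nu .
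\end{equation}
The functions $\cL f$ with $f\in C_c^\infty(\Sigma_y)$ are dense among the functions of mean zero in $L^2(\nu)$.
\end{lemma}

The second lemma is the key estimate. It says that the gradient term in~\eqref{e_bochner} compensates for the non-convexity of $\psi$, one site at a time.

\begin{lemma}[Single-site estimate]\label{l_site}
Let $1\le i\le N$ and let $u\in C^1(\Sigma_y)$ be bounded with bounded gradient. Then
\[
\int\big(|\np u|^2+\partial_i^2G\,u^2\big)\,d\nu\ge c\int u^2d\nu .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p_main}]
Let $v\in V^\perp$ and $f\in C_c^\infty(\Sigma_y)$. We apply Lemma~\ref{l_site} to the $i$-th coordinate of the vector field $v+\np f$ and sum over $i$. Because $\Hess G$ is diagonal and $v\perp\np f$, formula~\eqref{e_bochner} turns the sum into
\[
c|v|^2+c\int|\np f|^2d\nu\le\int\Big((\cL f)^2+2\,v\cdot\Hess G\,\np f+v\cdot\Hess G\,v\Big)d\nu .
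\]
Put $g=v\cdot\nabla G-\int v\cdot\nabla G\,d\nu$. Then $v\cdot\Hess G\,\np f=\np g\cdot\np f$. Using~\eqref{e_ibp} and completing the square, we get
\begin{equation}\label{e_master}
c|v|^2+c\int|\np f|^2d\nu\le\int\Big((\cL f-g)^2+v\cdot\Hess G\,v-g^2\Big)d\nu .
\end{equation}
By Lemma~\ref{l_bochner} we may let $\cL f\to g$ in $L^2(\nu)$. This proves~\eqref{e_main}.

For $v=0$, inequality~\eqref{e_master} reads $c\int|\np f|^2d\nu\le\int(\cL f)^2d\nu$. Let $F\in L^2(\nu)$ be locally Lipschitz with mean zero. Then~\eqref{e_ibp} gives
\[
\int F\,\cL f\,d\nu\le\Big(\frac1c\int|\np F|^2d\nu\Big)^{1/2}\Big(\int(\cL f)^2d\nu\Big)^{1/2}.
\]
Letting $\cL f\to F$ we obtain $\PI(c)$.
\end{proof}

\subsection{Proofs of the auxiliary results of Section~\ref{s_main}}\label{s_aux}

We recall three classical facts. Proofs can be found in~\cite[Chapter~5]{BGL}.

\begin{lemma}\label{l_classical}
Let $\pi=Z^{-1}e^{-U}dx$ be a probability measure on a Euclidean space, with $U\in C^2$, and let $\varrho>0$.
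\begin{enumerate}
\item[(a)] (Bakry--\'Emery~\cite{BE}) If $\Hess U\ge\varrho\Id$, then $\pi$ satisfies $\LSI(\varrho)$.
\item[(b)] (Holley--Stroock~\cite{HS}) If $\pi$ satisfies $\LSI(\varrho)$ and $W$ is bounded, then $Z^{-1}e^{-W}\pi$ satisfies $\LSI(\varrho e^{-\osc W})$.
\item[(c)] $\LSI(\varrho)$ implies $\PI(\varrho)$.
\end{enumerate}
\end{lemma}

We can now introduce the lines on which the article is based.

\begin{lemma}[Conditioning on lines]\label{l_lines}
For each $i$ there is a unit vector $\omega\in V$ with $\sum_{j\ne i}\omega_j^2\le\varepsilon$. On every line $x+\R\omega\subset\Sigma_y$, the conditional measure of $\nu_{t,h}$ satisfies $\PI(2c-\kappa\varepsilon)$.
\end{lemma}

\begin{proof}
Take $\omega=(e_i-\Pi e_i)/|e_i-\Pi e_i|$. Then $\omega_i^2=1-|\Pi e_i|^2\ge1-\varepsilon$. The conditional measure is $Z^{-1}e^{-U(r)}dr$ with $U(r)=G(x+r\omega)$, and
\begin{equation}\label{e_U}
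U''(r)=1+t+\sum_{j=1}^N\omega_j^2\,\delta\psi''(x_j+r\omega_j).
\end{equation}
Hence $U(r)-\delta\psi(x_i+r\omega_i)$ has second derivative at least $1-\kappa\varepsilon$, while the subtracted term has oscillation at most $b$. Lemma~\ref{l_classical} gives a Poincar\'e inequality with constant $(1-\kappa\varepsilon)e^{-b}\ge2c-\kappa\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_site}]
Fix one of the lines of Lemma~\ref{l_lines}. Let $\pi=Z^{-1}e^{-U}dr$ be the conditional measure on it, and regard $u$ as a function of $r$. Let $F$ be the primitive of $u$ with $\int F\,d\pi=0$. Since $\pi$ has Gaussian tails, integration by parts produces no boundary terms, and
\begin{align*}
\int u^2d\pi&=\int F\,(U'u-u')\,d\pi\\
&\le\Big(\frac1{2c-\kappa\varepsilon}\int u^2d\pi\Big)^{1/2}\Big(\int(U'u-u')^2d\pi\Big)^{1/2}.
\end{align*}
Here we used the Cauchy--Schwarz inequality and Lemma~\ref{l_lines} for $F$. A second integration by parts gives $\int U'(u^2)'d\pi=\int((U')^2-U'')u^2d\pi$. Therefore
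\[
(2c-\kappa\varepsilon)\int u^2d\pi\le\int(U'u-u')^2d\pi=\int\big((u')^2+U''u^2\big)d\pi .
\]
Now $|u'|\le|\np u|$. Moreover, by~\eqref{e_U} and $|\omega|=1$, at every point $x$ of the line
\[
U''-\partial_i^2G=\sum_{j\ne i}\omega_j^2\big(\delta\psi''(x_j)-\delta\psi''(x_i)\big)\le2\kappa\varepsilon .
\]
It follows that
\[
(2c-3\kappa\varepsilon)\int u^2d\pi\le\int\big(|\np u|^2+\partial_i^2G\,u^2\big)d\pi .
\]
We use~\eqref{e_small} and average over the lines.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_bochner}]
We identify $\Sigma_y$ with a Euclidean space and drop the index $\parallel$. The sum over $i$ in~\eqref{e_bochner} is then the squared Hilbert--Schmidt norm of $\Hess f$. The formula follows by using~\eqref{e_ibp}, then the identity $\nabla\cL f=\cL\nabla f-\Hess G\,\nabla f$, and then~\eqref{e_ibp} again.

For the density we show that any $F\in L^2(\nu)$ orthogonal to all $\cL f$ is constant. The function $q=Fe^{-G}\in L^2_{\rm loc}$ satisfies $\Delta q=-\nabla\cdot(q\nabla G)\in H^{-1}_{\rm loc}$ in the sense of distributions. By interior regularity for the Laplacian, $q$ and hence $F$ belong to $H^1_{\rm loc}$. Thus $\int\nabla F\cdot\nabla f\,d\nu=0$ for all compactly supported $f\in H^1$. The choice $f=\chi^2F$ with $\chi\in C_c^\infty$ yields
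\[
\int\chi^2|\nabla F|^2d\nu\le4\int F^2|\nabla\chi|^2d\nu .
\]
Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$, we find $\nabla F=0$.
\end{proof}

\section{Proof of Theorem~\ref{t_lsi}}\label{s_lsi}

For large $t$ the measures $\nu_{t,h}$ are uniformly log-concave, so they satisfy an LSI. We show that lowering $t$ by $c/2$ costs at most a factor $2$ in the constant. From Section~\ref{s_convex} we need only the Poincar\'e inequality for linear functions, that is, the bound on the covariance matrices
\begin{equation}\label{e_cov}
\cov(\nu_{t,h})\le c^{-1}\Id_V\qquad\text{for all }t\ge0,\ h\in V .
\end{equation}

\subsection{A basic principle for the entropy}

The following fact is called entropic stability in~\cite{CE}.

\begin{lemma}\label{l_entropy}
Let $\nu$ be a probability measure with Gaussian tails on an affine subspace. Assume that all tilted measures $Z^{-1}e^{k\cdot x}\nu(dx)$ have covariance at most $c^{-1}\Id$. Then, for $f\ge0$ with $\int(1+|x|)f\,d\nu<\infty$,
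\[
|\cov_\nu(f,x)|^2\le\frac2c\,\Big(\int f\,d\nu\Big)\Ent_\nu f .
\]
\end{lemma}

\begin{proof}
We may assume $\int f\,d\nu=1$. Let $\bar x=\int x\,d\nu$. The function $\Lambda(k)=\ln\int e^{k\cdot(x-\bar x)}d\nu$ and its gradient vanish at $0$, and its Hessian is the covariance of the tilted measure. Hence $\Lambda(k)\le|k|^2/(2c)$. By Jensen's inequality for the measure $f\nu$,
\[
k\cdot\cov_\nu(f,x)=\int k\cdot(x-\bar x)f\,d\nu\le\Ent_\nu f+\Lambda(k).
\]
Now take $k=c\,\cov_\nu(f,x)$.
\end{proof}

\subsection{Uniform LSI for conditional measures}

\begin{lemma}\label{l_step}
Let $t\ge0$ and $s=c/2$. If $\nu_{t+s,h}$ satisfies $\LSI(\varrho)$ for all $h\in V$, then $\nu_{t,h}$ satisfies $\LSI(\varrho/2)$ for all $h\in V$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_{t,h}$ and consider the probability measure
\[
Z^{-1}\exp\Big(-\frac{|k-sx|^2}{2s}\Big)\,\nu(dx)\,dk\qquad\text{on }\Sigma_y\times V .
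\]
Since $\Pi x$ is constant on $\Sigma_y$, the integral over $k$ of the Gaussian factor does not depend on $x$. So the marginal of $x$ is $\nu$. Expanding the square, we see that the law of $x$ given $k$ is $\nu^k:=\nu_{t+s,h+k}$. Up to an additive constant, the marginal $\pi$ of $k$ has the Hamiltonian
\[
\frac{|k|^2}{2s}-\ln\int e^{k\cdot x-s|x|^2/2}\,\nu(dx).
\]
Its Hessian is $s^{-1}\Id_V-\cov(\nu^k)$, which is at least $c^{-1}\Id_V$ by~\eqref{e_cov}. Thus $\pi$ satisfies $\LSI(1/c)$ by Lemma~\ref{l_classical}(a).

Let $f$ be smooth and bounded with $\inf f>0$, and put $\bar f(k)=\int f\,d\nu^k$. Then $\nabla\bar f(k)=\cov_{\nu^k}(f,x)$. Lemma~\ref{l_entropy} applies to $\nu^k$ by~\eqref{e_cov}, so
\[
\Ent_\pi\bar f\le\frac c2\int\frac{|\nabla\bar f|^2}{\bar f}\,d\pi\le\int\Ent_{\nu^k}f\;\pi(dk).
\]
With the hypothesis on $\nu^k$ we conclude that
\begin{align*}
\Ent_\nu f&=\int\Ent_{\nu^k}f\;\pi(dk)+\Ent_\pi\bar f\\
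&\le2\int\Ent_{\nu^k}f\;\pi(dk)\le\frac1\varrho\int\frac{|\np f|^2}f\,d\nu .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_lsi}]
Let $n=\lceil2\kappa/c\rceil$. For $t=nc/2\ge\kappa$ we have $\Hess G\ge\Id$. Hence all $\nu_{t,h}$ satisfy $\LSI(1)$ by Lemma~\ref{l_classical}(a). After $n$ applications of Lemma~\ref{l_step} we find that $\mu_y=\nu_{0,0}$ satisfies $\LSI(2^{-n})$.
\end{proof}

\section{Proof of Theorem~\ref{t_gradient}}\label{s_gradient}

By~\eqref{e_first}, the gradient of $\bar H$ is determined by the means of $\psi'(x_i)$ under $\mu_y$. In Section~\ref{s_means} we express these through the means of the spins, up to an error of order $1/K$. The rest of the proof, in Section~\ref{s_galerkin}, is deterministic. The facts about splines that it uses are collected in Section~\ref{s_splines}.

\subsection{Auxiliary results}\label{s_means}

Let $\gamma_\sigma(dz)=e^{\sigma z-\psi(z)-\psi^*(\sigma)}dz$ and let $m(\sigma)=(\psi^*)'(\sigma)$ be its mean.

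\begin{lemma}\label{l_single}
Every $\gamma_\sigma$ satisfies $\LSI(e^{-b})$, and
\[
e^{-b}\le m'(\sigma)=\var_{\gamma_\sigma}(z)\le e^b,\qquad|m''(\sigma)|\lesssim1 .
\]
Moreover, $\varphi'$ is the inverse function of $m$, so that $e^{-b}\le\varphi''\le e^b$.
\end{lemma}

\begin{proof}
The LSI follows from Lemma~\ref{l_classical}. The density of $\gamma_\sigma$ with respect to the Gaussian measure of mean $\sigma-a$ and variance $1$ lies between $e^{-b}$ and $e^b$. Hence so does the variance $m'(\sigma)=\inf_{z_0}\int(z-z_0)^2d\gamma_\sigma$. For the same reason, the third central moment $m''(\sigma)$ satisfies
\[
|m''(\sigma)|\le8\int|z-\sigma+a|^3d\gamma_\sigma\lesssim1 .
\]
The last assertion is Legendre duality.
\end{proof}

\begin{lemma}[Equivalence of ensembles]\label{l_means}
Let $\E$ be the expectation under $\mu_y$. Then for all $y\in Y_M$ and all $i$,
\[
\big|\E\psi'(x_i)-\varphi'(\E x_i)\big|\lesssim\varepsilon .
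\]
\end{lemma}

\begin{proof}
Let $\omega$ be the vector of Lemma~\ref{l_lines} and put
\[
S(x)=-\sum_{j\ne i}\frac{\omega_j}{\omega_i}\,\psi'(x_j).
\]
Since $|\psi''|\le\kappa$, $\sum_{j\ne i}\omega_j^2\le\varepsilon$ and $\omega_i^2\ge5/6$, we have
\begin{equation}\label{e_S}
|\omega\cdot\nabla S|\lesssim\varepsilon\qquad\text{and}\qquad|\nabla S|^2\lesssim\varepsilon .
\end{equation}
Write $\E_\ell$ for the conditional expectation given the line $\ell=x+\R\omega$, and set $\sigma=\E_\ell S$.

First we fix $\ell$ and parametrize it by $z=x_i$. Then $\frac{d}{dz}H=\psi'(z)-S$. Integration by parts shows that this derivative has conditional mean zero, that is,
\begin{equation}\label{e_sigma}
\E_\ell\,\psi'(x_i)=\sigma .
\end{equation}
Let $p$ be the density of the conditional law of $z$ with respect to $\gamma_\sigma$. Then $(\ln p)'=S-\sigma$ and $\cov_{\gamma_\sigma}(p,z)=\E_\ell x_i-m(\sigma)$. By Lemma~\ref{l_single}, the measure $\gamma_\sigma$ satisfies the hypothesis of Lemma~\ref{l_entropy}. We apply that lemma, then the LSI for $\gamma_\sigma$, and then the Poincar\'e inequality of Lemma~\ref{l_lines} with the first bound in~\eqref{e_S}. This gives
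\begin{equation}\label{e_line}
|\E_\ell x_i-m(\sigma)|^2\lesssim\Ent_{\gamma_\sigma}p\lesssim\E_\ell(S-\sigma)^2\lesssim\varepsilon^2 .
\end{equation}

Next we average over $\ell$. Jensen's inequality, Proposition~\ref{p_main} and the second bound in~\eqref{e_S} give $\var_{\mu_y}\sigma\le\var_{\mu_y}S\lesssim\varepsilon$. Hence, by Taylor's formula at $\E\sigma$,
\[
|\E\,m(\sigma)-m(\E\sigma)|\le\tfrac12\sup|m''|\,\var_{\mu_y}\sigma\lesssim\varepsilon .
\]
Together with~\eqref{e_sigma} and~\eqref{e_line} this yields $|\E x_i-m(\E\psi'(x_i))|\lesssim\varepsilon$. It remains to apply the Lipschitz function $\varphi'=m^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_gradient}}\label{s_galerkin}

Let $R$ be the orthogonal projection of $L^2(\T)$ onto $X_N$. It replaces a function by its averages over the $N$ cells.

\begin{proof}[Proof of Theorem~\ref{t_gradient}]
We may assume $\zeta\in H^1(\T)$. Put
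\[
y=P\zeta,\qquad\eta=\nabla\bar H(y),\qquad\bar x=\int x\,d\mu_y,\qquad
\mathcal E=\frac{1+|\eta|_{L^2}}K+\frac{|\zeta|_{H^1}}M .
\]
For $v\in X_N$ we have $N\langle\eta,Pv\rangle=N\langle\eta,v\rangle=R\eta\cdot v$. So~\eqref{e_first} states that $(R\eta)_i=\E\psi'(x_i)$, and Lemma~\ref{l_means} gives $|R\eta-\varphi'(\bar x)|_{L^2}\lesssim\varepsilon\lesssim1/K$. Using~\eqref{e_inverse} and~\eqref{e_approx} below, and the bound on $\varphi''$, we obtain
\begin{equation}\label{e_two}
|\varphi'(\bar x)-\eta|_{L^2}+|P\varphi'(\zeta)-\varphi'(\zeta)|_{L^2}\lesssim\mathcal E .
\end{equation}
Since $P\bar x=y=P\zeta$, the difference $\bar x-\zeta$ is orthogonal to $Y_M$. In particular it is orthogonal to $\eta$ and to $P\varphi'(\zeta)$. Therefore
\begin{align*}
e^{-b}|\bar x-\zeta|_{L^2}^2&\le\langle\varphi'(\bar x)-\varphi'(\zeta),\bar x-\zeta\rangle\\
&=\langle\varphi'(\bar x)-\eta,\bar x-\zeta\rangle+\langle P\varphi'(\zeta)-\varphi'(\zeta),\bar x-\zeta\rangle ,
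\end{align*}
and~\eqref{e_two} implies $|\bar x-\zeta|_{L^2}\lesssim\mathcal E$. Using~\eqref{e_two} once more,
\[
|\eta-\varphi'(\zeta)|_{L^2}\le|\eta-\varphi'(\bar x)|_{L^2}+e^b|\bar x-\zeta|_{L^2}\lesssim\mathcal E .
\]
Finally we insert $|\eta|_{L^2}\lesssim|\eta-\varphi'(\zeta)|_{L^2}+1+|\zeta|_{L^2}$ into $\mathcal E$. If $K\ge K_0$ with $K_0\ge K^*$ large enough, the term $|\eta-\varphi'(\zeta)|_{L^2}/K$ is absorbed by the left hand side. This proves the theorem.
\end{proof}

\subsection{Properties of splines}\label{s_splines}

This section uses none of the preceding results.

\begin{lemma}\label{l_splines}
For $\xi\in Y_M$ and $f\in H^1(\T)$, with constants depending only on $L$,
\begin{gather}
\sup|\xi|^2\lesssim M|\xi|_{L^2}^2,\qquad|\xi-R\xi|_{L^2}\lesssim\frac1K|\xi|_{L^2},\label{e_inverse}\\
|f-Pf|_{L^2}\le\frac{L+1}M|f|_{H^1}.\label{e_approx}
\end{gather}
\end{lemma}

\begin{proof}
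The polynomials of degree at most $L$ on $[0,1]$ form a finite-dimensional space. Hence their $L^2$ norm controls their supremum and the $L^2$ norm of their derivative. Rescaling to the mesh intervals gives the first bound in~\eqref{e_inverse}, and it gives $|\xi'|_{L^2}\lesssim M|\xi|_{L^2}$ for the piecewise derivative. Each cell has length $1/N$ and lies in one mesh interval. The Poincar\'e inequality on the cells therefore yields $|\xi-R\xi|_{L^2}\le|\xi'|_{L^2}/N$, which proves the second bound.

For~\eqref{e_approx} we use the classical construction of splines by repeated averaging. Let $Tf(\theta)=M\int_0^{1/M}f(\theta-r)\,dr$. The operator $T$ is a contraction on $L^2(\T)$, and $|f-Tf|_{L^2}\le|f|_{H^1}/M$. Since $(Tg)'=M\big(g-g(\cdot-\frac1M)\big)$, it maps splines of degree $l$ to splines of degree $l+1$. Let $f_0$ be obtained by averaging $f$ over each mesh interval. Then $|f-f_0|_{L^2}\le|f|_{H^1}/M$ and $T^Lf_0\in Y_M$. Consequently
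\begin{align*}
|f-Pf|_{L^2}&\le|f-T^Lf_0|_{L^2}\\
&\le\sum_{l=0}^{L-1}|T^l(f-Tf)|_{L^2}+|T^L(f-f_0)|_{L^2}\le\frac{L+1}M|f|_{H^1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_geometry}]
For large $K$, estimate~\eqref{e_inverse} implies $|\xi|_{L^2}\le2|R\xi|_{L^2}$ for all $\xi\in Y_M$. For $x\in X_N$ we have $\langle Px,\xi\rangle=\langle x,\xi\rangle=\langle x,R\xi\rangle$. Hence $V^\perp=RY_M$, and this space has the same dimension as $Y_M$. Being injective, the map $P:V^\perp\to Y_M$ is bijective.

Now let $v=R\xi\in V^\perp$. Then
\[
|v|_{L^2}^2=\langle Pv,\xi\rangle\le2|Pv|_{L^2}|v|_{L^2},
\]
which is the upper bound in~\eqref{e_norms}. The lower bound holds because $P$ is an orthogonal projection. Finally, by~\eqref{e_inverse},
\[
v_i^2\le\sup|\xi|^2\lesssim M|v|_{L^2}^2=\frac{|v|^2}K .
\]
For $v=\Pi e_i$ we have $v_i=|v|^2$, and so $|\Pi e_i|^2\lesssim1/K$.
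\end{proof}

\end{document}
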